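\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\EE}{\mathsf{E}}
\DeclareMathOperator{\Var}{\mathsf{Var}}
\DeclareMathOperator{\Hel}{Hel}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Risk}{Risk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Optimal tests and estimators for the angular measure\\ of multivariate extremes}
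\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The angular measure describes how the components of a random vector become large together. Since it is a limit, every sample of extremes gives a biased picture of it. We determine the smallest departure from a parametric model, in $L_1$-Wasserstein distance, that can be detected from $n$ observations in any dimension $d$ with unknown margins. If the tail at probability level $t$ is within Hellinger distance $O(t^\alpha)$ of its limit and $k=n^{2\alpha/(2\alpha+1)}$, then the minimax separation rate is $\max\{k^{-1/2},(nk)^{-1/(d-1)}\}$, without logarithmic factors. It is attained by a rank-based test that correlates the exceedances over two different thresholds at each angular resolution. The minimax rate of estimation is $\max\{k^{-1/2},n^{-1/(d-1)}\}$, up to a logarithm when $d=3+1/\alpha$. No smoothness of the angular measure is needed. The usual reduction of the data to the angles of the exceedances over one threshold is shown to lose a power of $n$, whatever the threshold, in estimation if $d\ge4$ and in testing if $d\ge6$.
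\end{abstract}

\section{Introduction}
\label{sec:intro}

A flood in a river basin or a large loss on a portfolio is usually caused by several variables being extreme at once. Probabilities of such events are computed by extrapolation, and the result depends heavily on the dependence model in use. Extreme value theory~\cite{resnick} says which feature of the joint distribution drives the extrapolation. This paper asks how much a sample can reveal about that feature.

\paragraph*{Angular measure.}
Once the margins have been standardized, the feature in question is the limiting distribution of the direction of the vector given that its norm is large. The standard estimator of this \emph{angular measure} fixes a threshold and takes the empirical distribution of the directions of the rank-transformed exceedances. Its bivariate limit theory is developed in~\cite{ehp,es}, concentration bounds in general dimension are given in~\cite{clemencon}, and its consistency in Wasserstein distance is used for clustering in~\cite{gasser}.

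Much less is known about optimality. Best attainable rates under second-order conditions were found for the tail index in~\cite{hallwelsh} and for the bivariate stable tail dependence function in~\cite{dreeshuang}. The closest result for the angular measure is that of Zhang et al.~\cite{zhang}, who obtain minimax Wasserstein rates in linear factor models, where the measure has a fixed finite number of atoms. We are not aware of minimax rates for unrestricted angular measures in general dimension.

\paragraph*{Testing parametric models for extremal dependence.}
Tests based on the tail copula are proposed in~\cite{dhnp,buecherdette,can}. Recent work includes linearizations of empirical tail dependence functions in high dimensions~\cite{buecher26} and a two-sample test on a fixed partition of the extreme region~\cite{enz}. Our starting point is the test of Lhaut and Segers~\cite{ls}. It compares a nonparametric and a fitted bivariate angular measure in weighted $L_1$-Wasserstein distance, and its null distribution is derived there. The authors leave open the case of more than two variables, as well as the use of different thresholds for different parts of the statistic.

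None of these papers determines which departures from a model can be detected by any test at all. We answer this question in every dimension, and the answer turns on the use of several thresholds. Let $\alpha$ be the exponent in the second-order condition~\eqref{eq:bias} below, and put
\begin{equation}
\label{eq:k}
D=d-1,\qquad k=n^{2\alpha/(2\alpha+1)} .
\end{equation}
Thus $k$ is the number of exceedances that balances bias and variance for a real parameter. Our results, all in Wasserstein distance, are as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
 & minimax rate & one threshold loses a power of $n$ if\\
\midrule
testing & $\max\{k^{-1/2},\,(nk)^{-1/D}\}$ & $d\ge6$\\
estimation & $\max\{k^{-1/2},\,n^{-1/D}\}$ & $d\ge4$\\
\bottomrule
\end{tabular}
\end{center}
The upper and lower bounds agree up to constants, except for a factor $\log n$ in estimation when $D=2+1/\alpha$. The upper bounds use ranks only, and the lower bounds hold even if the margins are known.

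An exact sample of size $k$ from the angular measure would give, in high dimension, the rates $k^{-2/D}$ for testing and $k^{-1/D}$ for estimation. Both rates in the table are faster. Moderately large observations are too biased to determine the coarse shape of the angular measure, but they are the best source of information on its fine structure. For $\alpha=1$, a model can be tested against all alternatives at the rate $n^{-1/3}$ of a single real parameter up to dimension $d=6$.

\paragraph*{Methods.}
Several of our tools come from the theory of testing with exact samples. Multiresolution Wasserstein tests appear in~\cite{doba,deng}, and the splitting of cells to make a null distribution uniform in~\cite{dk,goldreich}. Lower bounds by random signs are classical~\cite{ingster,paninski}, as are those by moment matching~\cite{lns,valiant}. Testing in the presence of bias is a form of tolerant testing, which is studied for a single level of bias in~\cite{canonne,kania}. A trade-off between many noisy and a few verified observations arises in a different model in~\cite{blackye}.

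In the extreme value problem, a continuum of bias levels is present at once, the margins are unknown, and all perturbations of a copula must preserve its margins. The main new ingredients are a statistic that multiplies bounded scores from two thresholds, and a pair of priors whose moments are matched across all relevant thresholds simultaneously.

\paragraph*{Outline and reading guide.}
Section~\ref{sec:rv} sets up the framework. Section~\ref{sec:gof} treats testing. Section~\ref{sec:est} treats estimation and the limits of a single threshold. The assumptions are checked for two standard models in Section~\ref{sec:models}, and Section~\ref{sec:conclusion} concludes. Proofs are in the appendices.
\begin{itemize}
\item The test is defined in~\eqref{eq:T} and~\eqref{eq:test}. The main result is Theorem~\ref{thm:test}, and it is followed by an informal explanation of the product $nk$.
\item The core of the upper bound is Lemma~\ref{lem:cross}. The core of the lower bound is Appendix~\ref{app:match}.
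\end{itemize}

\section{Regular variation and the angular measure}
\label{sec:rv}

\subsection{Polar coordinates}

Let $X=(X_1,\dots,X_d)$, with $d\ge2$, have continuous marginal distribution functions $F_1,\dots,F_d$. Let $P$ be the law of $U=(1-F_1(X_1),\dots,1-F_d(X_d))$. We observe $n$ independent copies of $X$. For $u\in(0,\infty)^d$, put
\[
R(u)=\frac{d}{\sum_l 1/u_l},\qquad \Theta(u)=\frac{(1/u_1,\dots,1/u_d)}{\sum_l 1/u_l}.
\]
Extreme observations are those for which the harmonic mean $R$ is small. The angle $\Theta$ lies in the open unit simplex $\bS$. We identify $u$ with $(r,\theta)=(R(u),\Theta(u))$, so that $u_l=r/(d\,\theta_l)$. Through its first $D$ coordinates, $\bS$ is regarded as a subset of $[0,1]^D$, with the $\ell_1$-norm $|\cdot|$ and Lebesgue measure $\mathrm{d}\theta$.

For a finite measure $Q$ on $\bS$, let $\Lambda_Q=\mathrm{d}r\otimes Q$. Regular variation with \emph{angular probability measure} $Q$ means that $t^{-1}P(t\,\cdot\,)$ converges vaguely to $\Lambda_Q$ on $[0,\infty]^d\setminus\{(\infty,\dots,\infty)\}$ as $t\to0$. Angular probability measures are compared in the $L_1$-Wasserstein distance
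\[
W(Q,Q')=\sup\Big\{\int\psi\dd(Q-Q'):\ \psi\text{ is 1-Lipschitz}\Big\}.
\]

\subsection{Second-order condition}

We write $\|\cdot\|$ for the total variation norm, which is the $\ell_1$-norm for vectors. For finite measures, put $\Hel^2(\mu,\mu')=\int(\sqrt{\mathrm{d}\mu}-\sqrt{\mathrm{d}\mu'})^2$, and let $\Hel_t$ be the same distance between the restrictions to $\{R\le t\}$. Recall that
\[
\Hel^2(\mu,\mu')\le\|\mu-\mu'\|\le\big(\|\mu\|^{1/2}+\|\mu'\|^{1/2}\big)\Hel(\mu,\mu').
\]

\begin{assumption}
\label{ass:bias}
For given $\alpha,B>0$, the law $P$ belongs to the class $\cP=\cP(\alpha,B)$ of laws with uniform margins for which there is a finite measure $Q=Q_P$ on $\bS$ such that
\begin{equation}
\label{eq:bias}
t^{-1/2}\Hel_t(P,\Lambda_Q)\le B\,t^\alpha,\qquad 0<t\le1 .
\end{equation}
\end{assumption}

The measure $Q_P$ is unique. Comparing the masses that $P$ and $\Lambda_Q$ give to $\{u_l\le t\}\subset\{R\le d\,t\}$ as $t\to0$ yields
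\begin{equation}
\label{eq:moments}
\int\theta_l\dd Q(\theta)=1/d,\qquad l=1,\dots,d.
\end{equation}
Hence $Q_P$ has mass one, and it is the angular probability measure of $P$. It need not have a density. As in~\cite{ls}, mass on the boundary of the simplex is excluded.

Hellinger bounds are a standard way to quantify the accuracy of tail approximations~\cite{fhr,padoan}. Condition~\eqref{eq:bias} follows from the total variation bound
\begin{equation}
\label{eq:tv}
\big\|(P-\Lambda_Q)|_{\{R\le t\}}\big\|\le B^2t^{1+2\alpha},\qquad 0<t\le1 .
\end{equation}
For $d=2$, the bias condition in~\cite[Assumption~2]{ls} with exponent $2\alpha$ implies~\eqref{eq:tv} for some $B$.

\section{Goodness-of-fit tests for parametric models}
\label{sec:gof}

\subsection{Hypotheses}

Let $\cM$ be a nonempty set of angular probability measures on $\bS$, and put $W(Q,\cM)=\inf_{Q'\in\cM}W(Q,Q')$. We test
\[
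H_0: Q_P\in\cM\qquad\text{against}\qquad H_1: W(Q_P,\cM)\ge\delta .
\]
The risk of a possibly randomized test $\phi$ is
\[
\Risk_n(\phi,\delta)=\sup_{P\in\cP:\,Q_P\in\cM}\EE_P\phi+\sup_{P\in\cP:\,W(Q_P,\cM)\ge\delta}\EE_P(1-\phi),
\]
with $\sup\emptyset=0$. We need one regularity condition on the model.

\begin{assumption}
\label{ass:model}
There is $L<\infty$ such that $\Hel(Q,Q')\le L\,W(Q,Q')$ for all $Q,Q'\in\cM$.
\end{assumption}

Every simple hypothesis satisfies it, however irregular the measure. Parametric examples are given in Section~\ref{sec:models}. The next condition is used for lower bounds only. It leaves room for perturbations inside $\cP$.

\begin{assumption}
\label{ass:rich}
There are $B_0<B$, $P_0\in\cP(\alpha,B_0)$, $c_0,t_0\in(0,1)$ and an open ball $O$ with closure in $\bS$ such that $P_0\ge c_0\dd r\dd\theta$ on $(0,t_0]\times O$. We write $Q_0=Q_{P_0}$.
\end{assumption}

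\subsection{Test statistic}
\label{sec:stat}

\paragraph*{Ranks and shells.}
Form four disjoint blocks of $\lfloor n/4\rfloor$ observations, numbered $0$ to $3$. For an observation $i$ outside block~0, let $\widehat U_{il}$ be the fraction of block~0 whose $l$th component is at least $X_{il}$. For each of blocks 1, 2 and~3, draw an independent $\Poi(n/8)$ variable and retain that many observations, or the whole block if it is too small. A retained observation belongs to \emph{shell $t$} if all components of $\widehat U_i$ are positive and $t/2<R(\widehat U_i)\le t$.

\paragraph*{Random rounding.}
For an integer $j\ge0$, put $h_j=2^{-j}$. An angle $\theta$ is sent to a random cell $z\in\{0,\dots,2^j\}^D$, independently over the coordinates, in two steps. First, $\theta_l/h_j$ is rounded to one of the two neighbouring integers, in such a way that the result $y_l$ has mean $\theta_l/h_j$. Second, $z_l\in\{0,\dots,2^j\}$ is drawn with probability proportional to $4^{-|y_l-z_l|}$. Let $K_j(\theta,z)$ be the resulting Markov kernel, and put $QK_j=\int K_j(\theta,\cdot)\dd Q(\theta)$.

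Round the angles $\Theta(\widehat U_i)$ of a given block independently. Let $Z_{j,t}(z)$ be the number of its observations in shell $t$ that are sent to $z$, and put $\widehat q_{j,t}=16Z_{j,t}/(nt)$.

\paragraph*{Fitted model.}
Let $J_0$ be the least $j\ge0$ with $4DLh_j\le1$. Using block~1, let $\hQ$ minimize
\begin{equation}
\label{eq:fit}
\sum_{j\le J_0}\|\widehat q_{j,k/(2n)}-Q'K_j\|
\end{equation}
over $Q'\in\cM$, up to an error $1/n$. Such approximate minimizers can be chosen measurably from a countable dense subset.

\paragraph*{Two thresholds for each resolution.}
Put $m=\max(D,4+1/\alpha)$ and
\begin{equation}
\label{eq:rho}
\rho_n=(nk)^{-1/m}=\max\{k^{-1/2},\,(nk)^{-1/D}\}.
\end{equation}
Let $J$ be the largest $j$ with $h_j\ge\rho_n$, and put $\gamma=\alpha/(4\alpha+1)^2$. For $0\le j\le J$, define
\begin{gather*}
\eps_j=\frac{\rho_n}{h_j}\max\Big(h_j,\frac{\rho_n}{h_j}\Big)^{\gamma},\qquad N_j=h_j^{-m},\qquad t_j=\tfrac12\eps_j^{1/\alpha},\qquad \lambda_j=\frac{nt_j}{16N_j},\\
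\tau_j=\frac{\lambda_j}{1+\lambda_j},\qquad s_j=t_j\,\tau_j^{1/(2\alpha)},\qquad \mu_j=\frac{ns_j}{16N_j}.
\end{gather*}
Here $\eps_j$ is the size of the discrepancy sought at resolution $h_j$. Shell $t_j$ has a bias of that size. Shell $s_j$ lies further out in the tail, and much further out when $\lambda_j$ is small.

\paragraph*{The statistic.}
Fix $j$ and let $\pi=\hQ K_j$, which has positive entries. Split cell $z$ into $m_z=\lceil N_j\pi_z\rceil$ subcells. Their total number $N_j'$ lies in $[N_j,(1+2^D)N_j]$. Distribute the $Z_{j,t_j}(z)$ observations of block~2 independently and uniformly over the subcells of $z$. Add to each of these subcells an independent Poisson variable with mean $\lambda_j(1-N_j\pi_z/m_z)$. Call the resulting counts $Y_1,\dots,Y_{N_j'}$. Obtain $Y'_1,\dots,Y'_{N_j'}$ in the same way from block~3, with $(s_j,\mu_j)$ in place of $(t_j,\lambda_j)$.

For $\lambda>0$ and $\tau=\lambda/(1+\lambda)$, define the score $g_\lambda(y)=(1-e^\tau\tau^y)/\tau$. It is bounded, increasing and centred under $\Poi(\lambda)$. Put
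\begin{equation}
\label{eq:T}
T_j=\frac1{N_j'}\sum_{i=1}^{N_j'}g_{\lambda_j}(Y_i)\,g_{\mu_j}(Y_i').
\end{equation}
Given a critical value $A$, the test is
\begin{equation}
\label{eq:test}
\phi_n=\1\Big\{\max_{0\le j\le J}T_j/\eps_j^2>A\Big\}.
\end{equation}
Apart from the auxiliary randomization, it depends on the ranks only.

\subsection{Minimax separation rate}

\begin{theorem}
\label{thm:test}
Let $d\ge2$, $\alpha,B>0$ and $\beta\in(0,1)$. Let $\cM$ satisfy Assumption~\ref{ass:model}, and let $\rho_n$ be as in~\eqref{eq:rho}.
\begin{enumerate}[label=(\roman*)]
\item There are $A$, $C^*$ and $n_0$, depending only on $(d,\alpha,B,L,\beta)$, such that the test~\eqref{eq:test} satisfies
\[
\Risk_n(\phi_n,C^*\rho_n)\le\beta,\qquad n\ge n_0 .
\]
\item If Assumption~\ref{ass:rich} holds with $Q_0\in\cM$, then there is $c^*>0$ such that
\[
\liminf_{n\to\infty}\ \inf_\phi\ \Risk_n(\phi,c^*\rho_n)\ge1-\beta .
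\]
The infimum is over all tests, including those that use the true margins.
\end{enumerate}
\end{theorem}

The proof is given in Appendices~\ref{app:prelim}--\ref{app:lower}. The product $nk$ can be understood informally as follows. Divide the simplex into $N\gg n$ cells of equal null mass, and consider an alternative that doubles half of them and empties the others. Its distance to the null is of order $N^{-1/D}$. The moderately large observations, of which there are of order $n$, occupy a set of cells with null mass of order $n/N$. Under the alternative, this set has about twice its null mass. An excess among other moderately large observations would prove nothing, since the bias could account for it. Among the $k$ most extreme observations, however, the bias accounts for only a bounded number of extra hits. These observations hit the set about $nk/N$ times, so the alternative becomes visible when $N\ll nk$.

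\begin{remark}
\label{rem:tv}
Part~(i) applies in particular to the smaller class defined by~\eqref{eq:tv}. If $D\ge4+1/\alpha$ and $P_0$ satisfies~\eqref{eq:tv} with $B_0$ in place of $B$, then part~(ii) holds for that class as well; see the end of Appendix~\ref{app:lower}.
\end{remark}

\section{Estimation and the number of thresholds}
\label{sec:est}

\subsection{Minimax estimation}

For estimation, one threshold per resolution is enough. Let $J'$ be the largest $j$ with $nh_j^D\ge1$, and put $t_j'=\frac12(nh_j^D)^{-1/(2\alpha+1)}$. Using block~1, let $\tQ$ minimize
\[
\sum_{j\le J'}h_j\|\widehat q_{j,t_j'}-Q'K_j\|,
\]
up to an error $1/n$, over all measures $Q'$ on $\bS$ that satisfy~\eqref{eq:moments}. The estimator is thus a genuine angular probability measure.

\begin{theorem}
\label{thm:est}
Put $\rho_n'=\max\{k^{-1/2},n^{-1/D}\}$. There is $C=C(d,\alpha,B)$ such that, for $n\ge4$,
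\[
\sup_{P\in\cP}\EE_PW(\tQ,Q_P)\le
\begin{cases}C\rho_n'&\text{if }D\ne2+1/\alpha,\\ C\rho_n'\log n&\text{if }D=2+1/\alpha.\end{cases}
\]
Under Assumption~\ref{ass:rich}, there is $c>0$ such that, for large $n$, this maximal risk is at least $c\rho_n'$ for every estimator, even if the margins are known.
\end{theorem}

\subsection{Procedures based on a single threshold}

Suppose that the margins are known. A \emph{single-threshold procedure} chooses a number $t=t(n)\in(0,1]$ and records, for each observation, whether $R(U_i)\le t$ and, if so, the angle $\Theta(U_i)$. It may process this record in any way, with randomization if desired. Examples are the empirical angular measure with known margins, its smoothed and moment-constrained versions, and all test statistics computed from them.

\begin{theorem}
\label{thm:single}
Let Assumption~\ref{ass:rich} hold.
\begin{enumerate}[label=(\roman*)]
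\item There is $c>0$ such that, for large $n$, every single-threshold estimator has maximal risk at least $c\,n^{-\alpha/(\alpha D+1)}$ over $\cP$. If $d\ge4$, this exceeds $\rho_n'$ by a positive power of $n$.
\item Let $d\ge6$, let $\cM$ satisfy Assumption~\ref{ass:model}, and let $Q_0\in\cM$. There is $\kappa>0$ such that every sequence of single-threshold tests $\phi_n^\circ$ satisfies $\liminf_{n}\Risk_n(\phi_n^\circ,n^{\kappa}\rho_n)\ge1$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:est} and~\ref{thm:single} are proved in Appendices~\ref{app:est} and~\ref{app:single}. For $d=5$ and $\alpha=1$, for instance, the minimax rate of estimation is $n^{-1/4}$, whereas no choice of a single threshold does better than $n^{-1/5}$.

\section{The logistic and H\"usler--Reiss models}
\label{sec:models}

\paragraph*{Assumption~\ref{ass:rich}.}
Let $Q_0$ satisfy~\eqref{eq:moments}, have a density bounded away from zero on some ball, and satisfy
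\begin{equation}
\label{eq:edge}
Q_0(\min\nolimits_l\theta_l<t)=O(t^{2\alpha}),\qquad t\to0 .
\end{equation}
Then Assumption~\ref{ass:rich} holds for all large $B$. To see this, restrict $\Lambda_{Q_0}$ to $(0,1]^d$. Its margins fall short of the uniform law by $d$ positive measures of a common mass, and by~\eqref{eq:edge} each of these gives mass $O(t^{1+2\alpha})$ to $(0,t]$. Add their product, normalized to that common mass. The result is a law $P_0$ with uniform margins that satisfies~\eqref{eq:tv} for some constant and dominates $\Lambda_{Q_0}$ on $(0,1]^d$.

The logistic and H\"usler--Reiss models~\cite{colestawn,hr} have positive continuous densities on $\bS$. The left side of~\eqref{eq:edge} is at most $2\sum_{l\ne l'}\Lambda_{Q_0}(u_l\le1,\,u_{l'}>y)$ with $y=1/(2d\,t)$. In the logistic model with parameter $\vartheta\in(0,1)$, each term equals $(1+y^{1/\vartheta})^\vartheta-y=O(y^{1-1/\vartheta})$, so~\eqref{eq:edge} holds if $2\alpha\le1/\vartheta-1$. In the H\"usler--Reiss model, the terms have a log-normal tail in $y$, so~\eqref{eq:edge} holds for every $\alpha$.

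\paragraph*{Assumption~\ref{ass:model}.}
Let the parameter range over a compact subset of $(0,1)$, or of the nondegenerate variogram matrices, respectively. In both models the score is bounded by a polynomial in $\sum_l|\log\theta_l|$, so the Fisher information is locally bounded by the tail estimates above. Hence the Hellinger distance is at most a constant times the distance between the parameters. The parameter is in turn a Lipschitz function of the pairwise extremal coefficients $d\int\max(\theta_l,\theta_{l'})\dd Q$, and these are Lipschitz with respect to $W$.

\section{Conclusion}
\label{sec:conclusion}

We have found the rates at which a model for the angular measure can be tested and the measure itself estimated, in every dimension. Ignorance of the margins does not affect them. The reduction of the data to the angles above one threshold does, from dimension four in estimation and from dimension six in testing.

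Some questions remain open. Both procedures use $\alpha$, and the critical value also depends on $B$ and $L$. That value comes from moment bounds and will be conservative, so practical use calls for a sharper calibration. The logarithmic gap in Theorem~\ref{thm:est} at $D=2+1/\alpha$ is not resolved. Finally, angular measures that charge the boundary of the simplex require a different second-order condition, under which the rates may differ.

\appendix

\section{Rounding and ranks}
\label{app:prelim}

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. In upper bounds, constants depend only on $(d,\alpha,B,L,\beta)$. We often use the identity $(k/n)^{2\alpha}=1/k$.

\begin{lemma}
\label{lem:kernel}
\begin{enumerate}[label=(\alph*)]
\item For all $\theta,\theta',z$, we have $K_j(\theta',z)\le e^{6|\theta-\theta'|/h_j}K_j(\theta,z)$.
\item For probability measures $Q,Q'$ on $\bS$ and every integer $I\ge0$,
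\[
W(Q,Q')\le Dh_I\|Q-Q'\|+2D\,5^D\sum_{j\le I}h_j\|QK_j-Q'K_j\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the transition matrix of the second rounding step in one coordinate. Its normalizing constants lie in $[1,5/3]$. Hence $\Gamma(y\pm1,z)\le7\,\Gamma(y,z)$ and $\Gamma(y,y)\ge3/5$.

(a) In each coordinate, the kernel is the linear interpolant of $y\mapsto\Gamma(y,z)$, evaluated at $\theta_l/h_j$. Its logarithmic derivative in $\theta_l$ is at most $6/h_j$ in absolute value.

(b) The bound on the diagonal gives $\|x\Gamma\|\ge\|x\|/5$ for every row vector $x$. Let $K_j^\circ$ be the kernel of the first rounding step alone. Applying the last inequality in each coordinate gives $\|(Q-Q')K_j^\circ\|\le5^D\|(Q-Q')K_j\|$.

Let $\psi$ be 1-Lipschitz, extended to $[0,1]^D$, with $\psi(0)=0$. Let $\psi_j=\sum_y\psi(h_jy)K_j^\circ(\cdot,y)$ be its piecewise multilinear interpolant. Then $|\psi-\psi_j|\le Dh_j$. Since the grids are nested, $\psi_j-\psi_{j-1}$ is a combination of the functions $K_j^\circ(\cdot,y)$ with coefficients $(\psi-\psi_{j-1})(h_jy)$, which are bounded by $2Dh_j$. This also holds for $j=0$, with $\psi_{-1}=0$. Now integrate $\psi=(\psi-\psi_I)+\sum_{j\le I}(\psi_j-\psi_{j-1})$ against $Q-Q'$.
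\end{proof}

Let $G_l$ be the empirical distribution function of the variables $U_{il}$ in block~0, with $G_l(x)=x$ for $x>1$. Put $G(u)=(G_l(u_l))_l$, so that $\widehat U_i=G(U_i)$ almost surely. For $t\in(0,1/2]$, let
\[
\eta(t)=\max_l\sup_{x\ge t/(4d)}|G_l(x)/x-1| .
\]
This is nonincreasing in $t$. Since $G_l(x)/x$ is a reverse martingale on $(0,1]$, Doob's inequality gives
\begin{equation}
\label{eq:eta}
\EE\eta(t)^2\lesssim1/(nt).
\end{equation}
For a measure $\mu$ on $(0,\infty)^d$, define the vector
\[
[\mu]_{j,t}(z)=\frac2t\int\1\{t/2<R(G(u))\le t\}\,K_j(\Theta(G(u)),z)\dd\mu(u),
\]
with $R=0$ at points that have a zero coordinate.

The Poisson sample sizes exceed the block size with probability $O(e^{-cn})$. At this cost we may assume that blocks 1--3 are unlimited, and we do so. Given block~0, the counts $Z_{j,t}(z)$ are then independent over $z$ and Poisson distributed with means $(nt/16)[P]_{j,t}(z)$.

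\begin{lemma}
\label{lem:ranks}
If $\eta=\eta(t)\le1/8$, then, for all measures $\mu,\mu'$ and $Q$,
\begin{gather}
\Hel([\mu]_{j,t},[\mu']_{j,t})\le(2/t)^{1/2}\Hel_{2t}(\mu,\mu'),\label{eq:contract}\\
e^{-C\eta/h_j}\,QK_j\le[\Lambda_Q]_{j,t}\le e^{C\eta/h_j}\,QK_j .\label{eq:ratio}
\end{gather}
Moreover, for $P\in\cP$, we have $\|[P]_{j,t}\|\le4d$ and
\begin{equation}
\label{eq:l1}
\EE\big[\|\widehat q_{j,t}-Q_PK_j\|\bigm|\textup{block 0}\big]\lesssim t^\alpha+\eta/h_j+(nth_j^D)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
If all $u_l\ge t/(4d)$, then $|R(G(u))/R(u)-1|\le\eta$ and $|\Theta(G(u))-\Theta(u)|\le4\eta$. This applies if $R(u)>t/2$, because $u_l\ge R(u)/d$. It also applies if $R(G(u))>t/2$, because then $G_l(u_l)>t/(2d)>G_l(t/(4d))$. Therefore
\[
\Big\{\frac{t/2}{1-\eta}<R\le\frac t{1+\eta}\Big\}\subset\{t/2<R\circ G\le t\}\subset\Big\{\frac{t/2}{1+\eta}<R\le\frac t{1-\eta}\Big\}.
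\]
Together with Lemma~\ref{lem:kernel}(a), this gives~\eqref{eq:ratio}. The last set lies in $\{R\le2t\}$. Since restrictions and Markov kernels contract the Hellinger distance, \eqref{eq:contract} follows. The bound on the mass follows from $P(R\le2t)\le P(\min_lu_l\le2t)\le2d\,t$.

These facts and~\eqref{eq:bias} give $\|[P]_{j,t}-Q_PK_j\|\lesssim t^\alpha+\eta/h_j$, the case $\eta>h_j$ being trivial. The last term in~\eqref{eq:l1} bounds the Poisson fluctuations, by the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:test}(i)}
\label{app:upper}

\subsection{The statistic at one resolution}

In the next lemma, $\av{\cdot}$ is the average over $i=1,\dots,N$.

\begin{lemma}
\label{lem:cross}
Let $0<\mu\le\lambda$, $\tau=\lambda/(1+\lambda)$, $\sigma=\mu/(1+\mu)$ and $0<\eps\le1$. Let $Y_i\sim\Poi(\lambda a_i)$ and $Y_i'\sim\Poi(\mu b_i)$ all be independent, where $\av{a+b}\le A_1$ and $\av{(\sqrt a-\sqrt b)^2}\le A_1\eps^2$. Put
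\[
T=\av{g_\lambda(Y)g_\mu(Y')},\quad p=\min(|a-1|,1/\tau),\quad q=\min(|b-1|,1/\sigma),\quad\cE=\av{pq}.
\]
Then, with constants depending only on $A_1$,
\begin{gather}
\cE/4-C\eps^2\le\EE T\le4\cE,\qquad\av{(1-a)_+}^2\le2\cE+C\eps^2,\label{eq:mean}\\
\Var T\le C\Big(\frac1{N\lambda\mu\eps^4}+\frac1{N\mu\eps^2}\Big)\eps^2(\cE+\eps^2).\label{eq:var}
\end{gather}
Moreover, $\cE\le C\eps^2$ if there is a vector $b^\circ\ge0$ such that
\begin{equation}
\label{eq:null}
\av{(\sqrt a-1)^2}\le A_1\eps^2,\qquad\av{(\sqrt b-\sqrt{b^\circ})^2}\le A_1\tau\eps^2,\qquad\max_i|b_i^\circ-1|\le A_1\eps .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$. The Poisson generating function gives $\EE\tau^Y=e^{-\tau a}$ and $\EE\tau^{2Y}=e^{-\tau(1+\tau)a}$. Thus $\EE g_\lambda(Y)=(1-e^{-\tau(a-1)})/\tau$. This has the sign of $a-1$, and its absolute value lies in $[p/2,2p]$. Also
\[
\Var g_\lambda(Y)=\frac{e^{2\tau}}{\tau^2}e^{-\tau(1+\tau)a}\big(1-e^{-\tau(1-\tau)a}\big)\le\frac{e^2ae^{-\tau a}}\lambda\le\frac{e^2(1+p)}\lambda .
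\]
The same holds for $g_\mu(Y')$, with $(b,q,\mu,\sigma)$ in place of $(a,p,\lambda,\tau)$.

\emph{Mean.} Put $w=|\sqrt a-\sqrt b|$. If $a$ and $b$ lie on opposite sides of $1$, then $pq\le\min(1,2w)(2w+w^2)\le5w^2$. So in all cases the product of the two means lies between $pq/4-22w^2$ and $4pq$. This proves the first part of~\eqref{eq:mean}.

Put $\bar p=\min(p,1)$ and $\bar q=\min(q,1)$. The function $x\mapsto\min(|x^2-1|,1)$ is 3-Lipschitz on $[0,\infty)$. Hence $\bar p^2\le\bar p(\bar q+3w)$, and symmetrically for $\bar q$, so that
\begin{equation}
\label{eq:pbar}
\max(\bar p^2,\bar q^2)\le2pq+9w^2 .
\end{equation}
Since $(1-a)_+\le\bar p$, the second part of~\eqref{eq:mean} follows.

\emph{Variance.} From $p\le1+1/\lambda$ we get $p^2\le4\bar p^2+2p/\lambda$ and $p^2q\le pq(1+1/\lambda)$. The analogous bounds hold for $q$. By independence, \eqref{eq:pbar} and $\mu\le\lambda$,
\begin{align*}
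\Var\{g_\lambda(Y)g_\mu(Y')\}&\lesssim\frac{(1+p)(1+q)}{\lambda\mu}+\frac{p^2(1+q)}\mu+\frac{q^2(1+p)}\lambda\\
&\lesssim\frac{1+a+b+pq}{\lambda\mu}+\frac{pq+w^2}\mu .
\end{align*}
Thus $\Var T\lesssim(1+\cE)/(N\lambda\mu)+(\cE+\eps^2)/(N\mu)$, which implies~\eqref{eq:var}.

\emph{The case~\eqref{eq:null}.} Put $v=|\sqrt a-1|$ and $u=|\sqrt b-\sqrt{b^\circ}|$. Then $q\lesssim\eps+u+u^2$ and $p\le\min(2v+v^2,1/\tau)\le3v/\sqrt\tau$. Use a different bound on $p$ for each of the three terms:
\[
\cE\lesssim\eps\av{2v+v^2}+\av{uv}/\sqrt\tau+\av{u^2}/\tau .
\]
By~\eqref{eq:null} and the Cauchy--Schwarz inequality, each term is $O(\eps^2)$.
\end{proof}

\subsection{The choice of thresholds}

Put $x_j=\rho_n/h_j$ and $y_j=\max(h_j,x_j)$. For $j\le J$, we have $\eps_j=x_jy_j^\gamma\le y_j\le1$. The sequences $h_j$ and $x_j$ are geometric, so that
\begin{equation}
\label{eq:sums}
\sum_{j\le J}h_j\eps_j\lesssim\rho_n,\qquad\sum_{j\le J}y_j^{1/(4\alpha)}\lesssim1 .
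\end{equation}
We claim that
\begin{equation}
\label{eq:thresholds}
k^{-1/2}\lesssim s_j^\alpha\asymp\eps_j\sqrt{\tau_j},\qquad ns_j\min(\lambda_j\eps_j^4,\ \eps_j^2h_j^2)\gtrsim y_j^{-1/(4\alpha)} .
\end{equation}
Drop the index $j$. Since $nk\rho_n^m=1$, $m\ge4+1/\alpha$ and $k\rho_n^2\ge1$,
\begin{equation}
\label{eq:two}
32k\lambda\eps^4=x^{4+1/\alpha-m}y^{1/(4\alpha+1)}\ge y^{1/(4\alpha+1)},\qquad k\eps^2h^2=k\rho_n^2y^{2\gamma}\ge y^{1/(4\alpha+1)} .
\end{equation}
As $\eps,h\le y$, both $k\lambda\eps^2$ and $k\eps^2$ are $\gtrsim1/y$. Hence $ks^{2\alpha}\asymp k\eps^2\tau\gtrsim1/y$, which gives the first claim. It also gives $ns=k(ks^{2\alpha})^{1/(2\alpha)}\gtrsim ky^{-1/(2\alpha)}$. Combining this with~\eqref{eq:two} gives the second claim.

\subsection{Level and power}

Let $P\in\cP$ and $Q=Q_P$. Apply Lemma~\ref{lem:kernel}(b) with $I=J_0$ to two members $Q',Q''$ of $\cM$. By Assumption~\ref{ass:model}, its first term is at most $2DLh_{J_0}W(Q',Q'')\le W(Q',Q'')/2$. Hence
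\[
\Hel(Q',Q'')\lesssim\sum_{j\le J_0}\|Q'K_j-Q''K_j\| .
\]
By~\eqref{eq:fit}, \eqref{eq:eta} and~\eqref{eq:l1}, it follows that $\sqrt k\Hel(\hQ,Q)$ is bounded in probability, uniformly under $H_0$.

By this fact, \eqref{eq:eta}, \eqref{eq:sums} and~\eqref{eq:thresholds}, there is a constant $A_0$ such that, for large $n$, the following event has probability at least $1-\beta/5$:
\[
\eta(s_j)\le A_0\eps_jh_j\ \text{ for all }j\le J,\quad\text{and, if }Q\in\cM,\quad\Hel(\hQ,Q)\le A_0k^{-1/2}.
\]
We condition on block~0 and $\hQ$, and suppose that this event occurs. For large $n$, we have $\eta(t_j)\le\eta(s_j)\le A_0\rho_n\le1/8$.

Fix $j$ and put $\pi=\hQ K_j$. To a nonnegative vector $x$ indexed by cells, associate the vector $\mathcal Ax$ indexed by subcells that is given by
\[
(\mathcal Ax)_i=N_jx_z/m_z+(1-N_j\pi_z/m_z)\qquad\text{for $i$ a subcell of $z$.}
\]
Then $\mathcal A\pi=1$. The term in parentheses is nonnegative and $N_j\le N_j'$, so that
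\[
\av{(\sqrt{\mathcal Ax}-\sqrt{\mathcal Ax'})^2}\le\Hel^2(x,x'),\qquad\max_i|(\mathcal Ax)_i-1|\le\max_z|x_z/\pi_z-1| .
\]
The counts in~\eqref{eq:T} are as in Lemma~\ref{lem:cross}, with $N=N_j'$, $a=\mathcal A[P]_{j,t_j}$ and $b=\mathcal A[P]_{j,s_j}$. By Lemma~\ref{lem:ranks} and~\eqref{eq:bias}, both $[P]_{j,t_j}$ and $[P]_{j,s_j}$ have bounded mass and are within Hellinger distance $C\eps_j$ of $QK_j$. So Lemma~\ref{lem:cross} applies with $\eps=\eps_j$. Since $N_j'\mu_j\asymp ns_j$, \eqref{eq:var} and~\eqref{eq:thresholds} give
\begin{equation}
\label{eq:varj}
\Var T_j\lesssim y_j^{1/(4\alpha)}\eps_j^2(\cE_j+\eps_j^2).
\end{equation}

\paragraph*{Level.}
Under $H_0$, take $b^\circ=\mathcal A[\Lambda_{\hQ}]_{j,s_j}$. The third condition in~\eqref{eq:null} follows from~\eqref{eq:ratio}. The other two follow from
\[
\Hel([P]_{j,t_j},\pi)\lesssim\eps_j+k^{-1/2}\lesssim\eps_j,\qquad\Hel([P]_{j,s_j},[\Lambda_{\hQ}]_{j,s_j})\lesssim s_j^\alpha+k^{-1/2}\lesssim\eps_j\sqrt{\tau_j},
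\]
where we used~\eqref{eq:contract} and~\eqref{eq:thresholds}. Hence $\cE_j\lesssim\eps_j^2$ and $\EE T_j\le C\eps_j^2$. By Chebyshev's inequality, \eqref{eq:varj} and~\eqref{eq:sums}, the probability of rejection is $O(A^{-2})$ for large $A$. Fix $A$ so that it is at most $\beta/5$.

\paragraph*{Power.}
If $W(Q,\cM)\ge C^*\rho_n$, then $W(Q,\hQ)\ge C^*\rho_n$. Let $A'$ be given. We have $h_J<2\rho_n$. If $C^*$ is large enough, Lemma~\ref{lem:kernel}(b) and~\eqref{eq:sums} therefore yield $j\le J$ with $\|QK_j-\hQ K_j\|\ge A'\eps_j$. For this $j$,
\[
\av{(1-a)_+}=\frac{N_j}{N_j'}\sum_z\big(\pi_z-[P]_{j,t_j}(z)\big)_+\ge\frac{(A'/2-C)\eps_j}{1+2^D}.
\]
By~\eqref{eq:mean}, we can make $\cE_j/\eps_j^2$ as large as we wish by the choice of $A'$. Then $\EE T_j-A\eps_j^2\ge\cE_j/8$. By~\eqref{eq:varj}, the probability that $T_j\le A\eps_j^2$ is $O(\eps_j^2/\cE_j)$, which is at most $\beta/5$ for $A'$ large.

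Altogether, the risk is at most $4\beta/5+O(e^{-cn})$. \qed

\section{Proof of Theorem~\ref{thm:test}(ii)}
\label{app:lower}

We take the margins to be known, so that the vectors $U_i$ are observed. In lower bounds, $n$ is large and constants may also depend on the objects in Assumption~\ref{ass:rich}. Put $\nu=\mathrm{d}r\dd\theta$ and fix a closed cube $V\subset O$. Letting $t\to0$ in~\eqref{eq:bias} shows that $Q_0\ge c_0\dd\theta$ on $O$.

\subsection{Perturbations that preserve the margins}

Let $t_1\in(0,1)$ be a small constant. Call a bounded measurable function $f(r,\theta)$ \emph{admissible} if it vanishes outside $(0,t_1]\times V$ and $\int f(r,\theta)\dd\theta=0$ for every $r$.

\begin{lemma}
\label{lem:margins}
There are a constant $b_0\ge1$, depending only on $d$ and $O$, and a linear map $\cC$ on the admissible functions, with the following properties.
\begin{enumerate}[label=(\alph*)]
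\item In the coordinates $u$, all margins of the signed measure $(f-\cC f)\nu$ vanish.
\item We have $\cC f=0$ for $\theta\notin O$, and $|\cC f|\le b_0\int\sup_r|f(r,\theta)|\dd\theta$. If $f=0$ for $r>s$, then $\cC f=0$ for $r>b_0s$.
\item If $f(r,\theta)=f_0(\theta)$ for $r\le s$, then $\cC f$ does not depend on $r$ for $r\le s/b_0$. It vanishes there if $f_0$ is orthogonal to the affine functions.
\item If $\int f(r,\theta)\dd r=0$ for every $\theta$, then the same is true of $\cC f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $l$th margin of $f\nu$ has density $e_l(x)=d\int\theta_lf(d\,\theta_lx,\theta)\dd\theta$. Put $E_l(x)=\int_0^xe_l$. If $f=0$ for $r>s$, then $E_l(x)=0$ for $x\ge Cs$, because $f\nu$ has total mass zero.

Choose a smooth function $\chi_l(u)\ge0$, homogeneous of degree $-D$, that vanishes unless $\Theta(u)$ lies in a compact subset of $O$. By homogeneity, its integral over the coordinates other than $u_l$ does not depend on $u_l$. Normalize this integral to one, and define $\cC f$ by
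\[
(\cC f)\,\nu=\sum_l\frac{\partial}{\partial u_l}\{E_l(u_l)\chi_l(u)\}\dd u .
\]
The Lebesgue density of $\nu$ is smooth, positive and homogeneous of degree $-D$. Hence
\[
\cC f(r,\theta)=\sum_l\Big\{a_l(\theta)e_l(u_l)+a_l'(\theta)\frac{E_l(u_l)}{u_l}\Big\},\qquad u_l=\frac r{d\,\theta_l},
\]
for fixed bounded functions $a_l,a_l'$ that vanish outside $O$. The coordinates of $\theta$ are bounded away from zero on $O$, so (b) and (c) follow.

The $l$th term in the definition has $l$th margin $e_l$. Its other margins vanish, as one sees by integrating over $u_l$ first. This proves (a). For (d), note that $\int e_l=0$ and
\[
\int E_l(x)\frac{\mathrm{d}x}x=-\int e_l(x)\log x\dd x=-\int\{\log r-\log(d\,\theta_l)\}f\dd\nu=0 .\qedhere
\]
\end{proof}

From now on, $t_1\le t_0/b_0$. If a function of $(r,\theta)$ does not depend on $r$ for small $r$, the subscript $0$ denotes its value there.

\begin{lemma}
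\label{lem:member}
For every $C_1$ there is $c_1>0$ with the following property. Let $f$ be admissible and independent of $r$ for small $r$. Suppose that $g=f-\cC f$ satisfies $g\ge-C_1$ and
\begin{equation}
\label{eq:member}
\int_{r\le t}\min\{|g-g_0|,|g-g_0|^2\}\dd\nu\le C_1t^{1+2\alpha},\qquad0<t\le1 .
\end{equation}
Then, for $0<c\le c_1$, the measure $P^f=P_0+cg\nu$ belongs to $\cP$, has angular measure $Q_0+cg_0\dd\theta$, and satisfies $P^f\ge c_0\nu/2$ on $(0,t_0]\times O$.
\end{lemma}

\begin{proof}
If $cC_1\le c_0/2$, the last claim holds and $P^f$ is a positive measure with uniform margins. For $x,y\ge c_0$ and $z\ge-cC_1$,
\[
|\sqrt{x+z}-\sqrt{y+z}|\le(1-cC_1/c_0)^{-1/2}|\sqrt x-\sqrt y| .
\]
Hence $\Hel_t(P^f,\Lambda_{Q_0}+cg\nu)\le(1-cC_1/c_0)^{-1/2}B_0t^{\alpha+1/2}$. For $x,y\ge c_0/2$, we have $(\sqrt x-\sqrt y)^2\lesssim\min\{|x-y|,|x-y|^2\}$. So~\eqref{eq:member} gives $\Hel_t(\Lambda_{Q_0}+cg\nu,\Lambda_{Q_0}+cg_0\nu)\lesssim\sqrt c\,t^{\alpha+1/2}$. For small $c$, the sum of the two bounds is at most $Bt^{\alpha+1/2}$.
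\end{proof}

To separate a measure $Q$ from the whole model, let $\psi$ be 1-Lipschitz. For $Q'\in\cM$, Assumption~\ref{ass:model} gives $\int\psi\dd(Q'-Q_0)\le2L\|\psi\|_\infty W(Q',Q_0)$. The triangle inequality then yields
\begin{equation}
\label{eq:sep}
(1+2L\|\psi\|_\infty)\,W(Q,\cM)\ge\int\psi\dd(Q-Q_0)-2L\|\psi\|_\infty W(Q,Q_0).
\end{equation}

\subsection{The bound $k^{-1/2}$}
\label{app:bumps}

Below, $N$ is always the $D$th power of an integer, and $V$ is divided into congruent cubes $V_1,\dots,V_N$ of side $h\asymp N^{-1/D}$. Fix a nonzero smooth function that is supported inside the unit cube and orthogonal to the affine functions. Let $\varphi_i$ be its copy on $V_i$, with the same supremum norm. For $\xi\in\{-1,1\}^N$, put $\varphi_\xi=\sum_i\xi_i\varphi_i$.

Let $Q=Q_0+a\varphi_\xi\dd\theta$ with $a>0$ small. Mass has to be moved only within the cubes, and a fixed multiple $\psi$ of $h\varphi_\xi$ is 1-Lipschitz with $\int\psi\dd(Q-Q_0)\asymp ah$. Together with~\eqref{eq:sep}, this shows that, for some constant $N_0$,
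\begin{equation}
\label{eq:bumps}
W(Q,Q_0)\asymp ah,\qquad\text{and}\qquad W(Q,\cM)\gtrsim ah\quad\text{if }N\ge N_0 .
\end{equation}

Take $N=N_0$, any $\xi$, and $f=k^{-1/2}\varphi_\xi\1\{r\le k/n\}$. By Lemma~\ref{lem:margins}, $|g|\lesssim k^{-1/2}$, $g=k^{-1/2}\varphi_\xi$ for $r\le k/(b_0n)$, and $g=0$ for $r>b_0k/n$. So~\eqref{eq:member} holds, and
\begin{equation}
\label{eq:twopoint}
n\Hel^2(P^f,P_0)\lesssim c^2,\qquad W(Q_{P^f},\cM)\gtrsim ck^{-1/2}.
\end{equation}
For small $c$, the error probabilities of any test between $P_0$ and $P^f$ add up to at least $1-\beta$. This proves the theorem when $D\le4+1/\alpha$.

\subsection{Two mixtures}
\label{app:mix}

We next perturb the cubes independently. Under the alternative, many cubes have their mass changed by a constant factor. Under the null hypothesis, a few cubes receive a tall spike that disappears as $r\to0$.

Fix an integer $\ell\ge2$. A \emph{scheme} is a finite family of pairs $(w,\omega)$, with $w\in\R$ and $\omega$ a nonnegative step function on $(0,t_1]$, such that $\sum w\,\omega=0$. Each pair has a \emph{level} $s\in[k/(2n),t_1]$ for which
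\[
\omega=0\text{ on }(0,s],\qquad\omega\le C_\ell s^{-2\alpha},\qquad|w|\le C_\ell s^{4\alpha},
\]
where $C_\ell$ depends only on $\ell$. Distinct levels differ by a factor of at least two, and each level carries at most $2\ell$ pairs. We take $t_1$ so small that $\sum|w|\le1$ for every scheme.

A scheme defines two laws on functions. The law $\pi_0$ puts mass $w_+/2$ at each $\omega$. The law $\pi_1$ puts mass $w_-/2$ at each $\omega$ and mass $1/4$ at each of the constant functions $\pm1$. Both put their remaining mass at the zero function. For any map $F$ into a vector space,
\begin{equation}
\label{eq:diff}
2\int F\dd(\pi_1-\pi_0)=\frac{F(1)+F(-1)}2-F(0)-\sum w\,\{F(\omega)-F(0)\}.
\end{equation}
In particular, $\pi_0$ and $\pi_1$ have the same mean $\tilde v$, and $0\le\tilde v\lesssim1$.

Let $v_1,\dots,v_N$ be independent, all with law $\pi_0$ or all with law $\pi_1$, and extend them by zero to $r>t_1$. Put
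\[
v(r,\theta)=\sum_iv_i(r)\1_{V_i}(\theta),\qquad\bar v=\frac1N\sum_iv_i,\qquad f=v-\bar v\,\1_V .
\]
We assume that, for some fixed $\zeta>0$,
\begin{equation}
\label{eq:N}
N\ge n^\zeta\max(n,k^2).
\end{equation}

\begin{lemma}
\label{lem:mix}
There is $c>0$ such that, on an event of probability tending to one, the conclusions of Lemma~\ref{lem:member} hold for $P^f$. On this event, $Q_{P^f}=Q_0$ under $\pi_0$, and $W(Q_{P^f},\cM)\gtrsim N^{-1/D}$ under $\pi_1$.
\end{lemma}

\begin{proof}
There are $O(\log n)$ levels, so $\EE\|v_1\|_\infty^2\lesssim\log n$. We have $\EE f=0$, and $f$ is the sum of the independent admissible functions $v_i(\1_{V_i}-\1_V/N)$. By Lemma~\ref{lem:margins}(b), the image of the $i$th one under $\cC$ is bounded by $C\|v_i\|_\infty/N$. Hence, at every point,
\begin{equation}
\label{eq:small}
\EE(\cC f)^2+\EE(\bar v-\tilde v)^2\lesssim(\log n)/N .
\end{equation}

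The number of $v_i$ drawn from level $s$ is binomial with mean $O(Ns^{4\alpha})$. By Chebyshev's inequality, it is $O(Ns^{4\alpha})$ for all levels at once, outside an event of probability $O(k^2/N)$. Summing over the levels then gives
\[
\frac1N\sum_i\|v_i\|_\infty\lesssim1,\qquad\frac1N\sum_i|v_i(r)-v_i(0+)|\lesssim r^{2\alpha}\quad(0<r\le1).
\]
Since $v\ge-1$, the first bound shows that $g=f-\cC f$ is bounded below by a constant. The second one shows that $\int_{r\le t}|f-f_0|\dd\nu\lesssim t^{1+2\alpha}$.

The function $\cC f$ does not depend on $r$ for $r\le k/(2b_0n)$. By~\eqref{eq:small} and~\eqref{eq:N},
\[
\EE\int_{r\le1}r^{-1-2\alpha}|\cC f-(\cC f)_0|\dd\nu\lesssim k\sqrt{(\log n)/N}\to0 .
\]
Thus, with probability tending to one,
\begin{equation}
\label{eq:L1}
\int_{r\le t}|g-g_0|\dd\nu\lesssim t^{1+2\alpha},\qquad0<t\le1,
\end{equation}
and Lemma~\ref{lem:member} applies.

Under $\pi_0$, we have $f_0=0$ and hence $g_0=0$. Under $\pi_1$, the variables $\xi_i=v_i(0+)$ equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. By~\eqref{eq:small}, $g_0-\sum_i\xi_i\1_{V_i}\to0$ in $L_1(\mathrm{d}\theta)$, in probability. The integral of $\sum_i\xi_i\1_{V_i}$ against a fixed bounded function has mean zero and variance $O(1/N)$. The 1-Lipschitz functions vanishing at a given point form a totally bounded set, so $W(Q_{P^f},Q_0)\to0$ in probability.

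Now apply~\eqref{eq:sep} to $\psi(\theta)=\sum_i\xi_i\operatorname{dist}(\theta,V_i^c)$. This function is 1-Lipschitz and bounded by $h$, and $\int\psi g_0\dd\theta\gtrsim h$ with probability tending to one.
\end{proof}

\paragraph*{Reduction to one cube.}
Let $t\in(0,1]$. Suppose that we see the points in $\{R\le t\}$ of a Poisson process with intensity $2nP^f$, together with the number of its other points. There are at least $n$ points in total with probability tending to one, and we may select $n$ of them in random order. For $t=1$, any test can therefore be run on these data. A single-threshold test with threshold $t$ can be run on them even after the radii have been erased.

On $\{R\le t\}$, replace $P^f$ by $P_0+c(v-\tilde v\1_V)\nu$. Also replace $P^f(R>t)$ by $P_0(R>t)$. The first change has $\nu$-density $c\{(\bar v-\tilde v)\1_V+\cC f\}$. The second equals $c\int_{r>t}\cC f\dd\nu$. The Hellinger distance between two Poisson laws is at most that between their intensities. On the event of Lemma~\ref{lem:mix}, $P^f\ge c_0\nu/2$ on $(0,t_0]\times O$. Using the Cauchy--Schwarz inequality for the second change, we find that the law of the data moves by a squared Hellinger distance of at most
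\[
Cn\int\{(\bar v-\tilde v)^2\1_V+(\cC f)^2\}\dd\nu .
\]
By~\eqref{eq:small} and~\eqref{eq:N}, this has mean $o(1)$.

After the replacement, the process on $\{R\le t\}$ is a superposition of independent parts. One part has intensity $2n\{P_0-c(1+\tilde v)\1_{(0,t_1]\times V}\,\nu\}$. This is a positive measure for small $c$, and it is nonrandom and the same under $\pi_0$ and $\pi_1$. Each cube $V_i$ contributes a further part. Its angles are uniform on $V_i$, and its radii form a Poisson process on $(0,\min(t,t_1)]$ with intensity $\lambda(1+v_i(r))\dd r$, where
\[
\lambda=2nc\operatorname{vol}(V)/N\le2n/N .
\]
Let $\Pi(v_i)$ be the law of what is seen of these radii: all of them for a general test, and only their number for a single-threshold test. The cubes are independent under both mixtures. By Lemma~\ref{lem:mix}, there is thus a constant $c'>0$ such that every test $\phi$ of the kind considered satisfies
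\begin{equation}
\label{eq:reduce}
\Risk_n(\phi,c'N^{-1/D})\ge1-N\Big\|\int\Pi\dd(\pi_1-\pi_0)\Big\|-o(1).
\end{equation}
The remainder is uniform in the test, the scheme and $t$.

\subsection{Matching moments across thresholds}
\label{app:match}

\begin{lemma}
\label{lem:interp}
For $M\ge1$ there are weights $w_1(M),\dots,w_\ell(M)$, with $|w_i(M)|\le C_\ell M^{-2}$ and $\sum_ii\,w_i(M)=0$, such that, for every smooth Banach space valued map $F$,
\[
\Big\|\frac{F(1)+F(-1)}2-F(0)-\sum_{i=1}^\ell w_i(M)\{F(iM)-F(0)\}\Big\|\le C_\ell M^{\ell-1}\sup_{[-1,\ell M]}\|F^{(\ell+1)}\| .
\]
\end{lemma}

\begin{proof}
Let $L_0,\dots,L_\ell$ be the Lagrange polynomials for the nodes $0,\dots,\ell$. Put $w_i(M)=\frac12\{L_i(1/M)+L_i(-1/M)\}$. For $i\ge1$, this is an even polynomial in $1/M$ without constant term, hence $O(M^{-2})$. The expression inside the norm vanishes if $F$ is a polynomial of degree at most $\ell$. Taking $F(x)=x$ gives $\sum_ii\,w_i(M)=0$. In general, we may replace $F$ by its Taylor remainder of order $\ell$ at zero, and the bound follows.
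\end{proof}

Take $t=1$, and choose $\ell$ with $2\alpha(\ell-1)\ge2$. Let $A_2\ge2$, and let $N$ be the least $D$th power that is at least $A_2nk$. Then~\eqref{eq:N} holds and $\lambda\le1/k$.

\paragraph*{Derivatives of Poisson laws.}
The finite signed measures on finite point configurations in $(0,t_1]$ form a commutative Banach algebra, in which the product is convolution with respect to superposition. Put $\mathcal G(\omega)=\lambda\int\omega(r)(\delta_{\{r\}}-\delta_\emptyset)\dd r$, which has norm at most $2\lambda\int|\omega|$. For $\omega\ge-1$, the law $\Pi(\omega)$ equals $\exp\mathcal G(1+\omega)$ and has norm one. Differentiation along a segment gives $\|\Pi(\omega)-\Pi(\omega')\|\le2\lambda\int|\omega-\omega'|$ for $\omega,\omega'\ge-1$.

Let $\omega_s=\1_{(s,t_1]}$. For $0\le s<s'\le t_1$ and $x\ge-1$, put $F_{s,s'}(x)=\Pi(x\omega_s)-\Pi(x\omega_{s'})$. Its $p$th derivative is
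\[
\{\mathcal G(\omega_s)^p-\mathcal G(\omega_{s'})^p\}\,\Pi(x\omega_s)+\mathcal G(\omega_{s'})^p\,F_{s,s'}(x).
\]
Therefore
\begin{equation}
\label{eq:deriv}
\|F_{s,s'}^{(p)}(x)\|\le C_p\,\lambda^p\,(s'-s)(1+\lambda|x|).
\end{equation}
The factor $s'-s$ is what makes the construction sharp.

\paragraph*{The scheme.}
Use the levels $s=2^{-i}t_1$, $i\ge1$, that are at least $k/n$. The smallest one satisfies $s_*<2k/n$. Put $M_s=s^{-2\alpha}$, so that $\lambda M_s\le(s_*/s)^{2\alpha}\le1$. At level $s$, take the pairs
\[
\big(w_i(M_s),\ iM_s\,\omega_s\big)\quad\text{and}\quad\big(-w_i(M_s),\ iM_s\,\omega_{2s}\big),\qquad i=1,\dots,\ell .
\]
By Lemma~\ref{lem:interp}, this is a scheme. For $F=\Pi$, level $s$ contributes $\sum_iw_i(M_s)F_{s,2s}(iM_s)$ to the sum in~\eqref{eq:diff}. Since $\omega_0=1$ and $\omega_{t_1}=0$, we also have the telescoping identity
\[
\Pi(\pm1)-\Pi(0)=F_{0,s_*}(\pm1)+\sum_sF_{s,2s}(\pm1).
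\]
All the maps $F_{s,s'}$ vanish at zero. Bound $F_{0,s_*}(1)+F_{0,s_*}(-1)$ by~\eqref{eq:deriv} with $p=2$. Treat each $F_{s,2s}$ by Lemma~\ref{lem:interp} and~\eqref{eq:deriv} with $p=\ell+1$. This gives
\[
\Big\|\int\Pi\dd(\pi_1-\pi_0)\Big\|\lesssim\lambda^2s_*+\sum_s\lambda^2s\,(\lambda M_s)^{\ell-1}\le\lambda^2s_*+\sum_s\lambda^2s\,(s_*/s)^2\lesssim\lambda^2s_* .
\]
Finally, $N\lambda^2s_*\lesssim nk/N\le1/A_2$, with constants that do not depend on $A_2$. For $A_2$ large, \eqref{eq:reduce} shows that every test has risk at least $1-\beta-o(1)$ at a separation of order $(nk)^{-1/D}$. Together with Appendix~\ref{app:bumps}, this proves Theorem~\ref{thm:test}(ii). \qed

\medskip
If $P_0$ satisfies~\eqref{eq:tv} with constant $B_0$, then~\eqref{eq:L1} shows that the laws $P^f$ used here satisfy~\eqref{eq:tv} for small $c$. This proves Remark~\ref{rem:tv}.

\section{Proof of Theorem~\ref{thm:est}}
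\label{app:est}

\paragraph*{Upper bound.}
By Lemma~\ref{lem:kernel}(b) and the definition of $\tQ$,
\[
W(\tQ,Q_P)\lesssim n^{-1/D}+\sum_{j\le J'}h_j\|\widehat q_{j,t_j'}-Q_PK_j\| .
\]
The numbers $nt_j'$ increase geometrically from $nt_0'=k/2$. By~\eqref{eq:eta}, the event $\eta(t_0')>1/8$ has probability $O(1/k)$, and $\sum_j\EE\eta(t_j')\lesssim k^{-1/2}$. Since $W$ is bounded, \eqref{eq:l1} gives
\[
\EE W(\tQ,Q_P)\lesssim n^{-1/D}+k^{-1/2}+\sum_{j\le J'}h_j(nh_j^D)^{-\alpha/(2\alpha+1)} .
\]
The last sum is geometric and has $O(\log n)$ terms. Its first term is $k^{-1/2}$, and its last term is of order $n^{-1/D}$. Its ratio equals one only if $D=2+1/\alpha$.

\paragraph*{Lower bound.}
The bound $k^{-1/2}$ follows from~\eqref{eq:twopoint} with $\cM=\{Q_0\}$. For the other bound we use Assouad's argument~\cite{tsybakov}. With the notation of Appendix~\ref{app:bumps}, let $P_\xi=P^f$ for $f=\varphi_\xi\1\{r\le t_1\}$. Then $g$ is bounded and equals $\varphi_\xi$ for $r\le t_1/b_0$. By Lemma~\ref{lem:member}, $P_\xi\in\cP$ for a small $c$ that does not depend on $N$, and its angular measure is $Q_\xi=Q_0+c\varphi_\xi\dd\theta$.

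Given an estimator $Q^*$, let $\xi_i^*\in\{-1,1\}$ be the sign of $\int\varphi_i\dd(Q^*-Q_0)$. If $\xi_i^*\ne\xi_i$, then $\xi_i\int\varphi_i\dd(Q_\xi-Q^*)\ge c\int\varphi_i^2\dd\theta\asymp c/N$. Using a multiple of $h\sum_{i:\,\xi_i^*\ne\xi_i}\xi_i\varphi_i$ as a Lipschitz function, we get
\begin{equation}
\label{eq:assouad}
W(Q^*,Q_\xi)\gtrsim c\,h\,\#\{i:\xi_i^*\ne\xi_i\}/N .
\end{equation}
By Lemma~\ref{lem:margins}(b), changing one sign moves $P_\xi$ by a squared Hellinger distance $O(c^2/N)$. Take $N\asymp n$ and $c$ small. Under the uniform prior on $\xi$, each sign is then estimated wrongly with probability at least $1/4$. By~\eqref{eq:assouad}, the risk is $\gtrsim h\asymp n^{-1/D}$. \qed

\section{Proof of Theorem~\ref{thm:single}}
\label{app:single}

Let $t$ be the threshold of the procedure.

\paragraph*{An invisible bias.}
Put $s=\min(t/b_0,t_1)$, $N=N_0$ and
\[
f=s^\alpha\varphi_\xi\,\big(\1\{r\le s/2\}-\1\{s/2<r\le s\}\big).
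\]
Then $|g|\lesssim s^\alpha$, and $g=s^\alpha\varphi_\xi$ for $r\le s/(2b_0)$. So Lemma~\ref{lem:member} applies. By Lemma~\ref{lem:margins}(b) and~(d), $g$ vanishes for $r>t$ and $\int g(r,\theta)\dd r=0$ for all $\theta$. Hence the record has the same law under $P^f$ and $P_0$. On the other hand, \eqref{eq:bumps} gives
\begin{equation}
\label{eq:invisible}
W(Q_{P^f},\cM)\gtrsim t^\alpha .
\end{equation}

\paragraph*{Part (i).}
By~\eqref{eq:invisible} with $\cM=\{Q_0\}$, the risk is $\gtrsim t^\alpha$. We may thus assume that $t\le t_1/b_0$. Under the law $P_\xi$ of Appendix~\ref{app:est}, the law of the record of one observation differs from that under $P_0$ by $ct\varphi_\xi\dd\theta$. Under $P_0$, it dominates $c_0t\dd\theta$ on $V$. Changing one sign therefore moves it by a squared Hellinger distance $O(c^2t/N)$.

Taking $N\asymp1+nt$ in~\eqref{eq:assouad} shows that the risk is also $\gtrsim(1+nt)^{-1/D}$. For every $t$, the larger of the two bounds is $\gtrsim n^{-\alpha/(\alpha D+1)}$. If $D\ge3$, then $\alpha/(\alpha D+1)$ is smaller than both $\alpha/(2\alpha+1)$ and $1/D$.

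\paragraph*{Part (ii) when $5\le D\le2+1/\alpha$.}
Here $\rho_n=k^{-1/2}$ and $k\le n^{2/5}$. If $nt>k^{9/8}$, then~\eqref{eq:invisible} gives an undetectable alternative at distance $\gtrsim k^{-1/2+\alpha/8}$.

Otherwise, $t\le t_1/b_0$ for large $n$. Take $N\asymp k^{12/5}$ and mix the laws $P_\xi$ uniformly over $\xi$. The $\varphi_i$ have disjoint supports. So the chi-squared divergence of the mixed law of the record from its law under $P_0$ satisfies
\[
1+\chi^2=\EE\Big(1+\sum_i\xi_i\xi_i'\gamma_i\Big)^n\le\exp\Big(\frac{n^2}2\sum_i\gamma_i^2\Big),
\]
where $\xi,\xi'$ are independent and $0\le\gamma_i\lesssim t/N$. The exponent is $O(k^{9/4-12/5})$, so $\chi^2\to0$. By~\eqref{eq:bumps}, these alternatives are at distance $\gtrsim N^{-1/D}\gtrsim k^{-12/25}$ from $\cM$. In both cases, the distance exceeds $\rho_n$ by a positive power of $n$.

\paragraph*{Part (ii) when $D\ge5$ and $D>2+1/\alpha$.}
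Now $\max(n,k^2)^{-1/D}$ exceeds both $k^{-1/2}$ and $(nk)^{-1/D}$ by a positive power of $n$. Let $N$ be the least $D$th power satisfying~\eqref{eq:N}, with $\zeta$ so small that the same is true of $N^{-1/D}$. Choose $\ell$ with $\zeta(\ell-1)\ge2$, and put $s=\min(t,t_1)/2$.

We apply~\eqref{eq:reduce} with the radii erased. Then $\Pi(\omega)=F(x)$, where $x$ is the average of $\omega$ over $(0,2s]$ and $F(x)=\Poi(2\lambda s(1+x))$. As in Appendix~\ref{app:match}, $\|F^{(p)}\|\le(4\lambda s)^p$ on $[-1,\infty)$.

If $s<k/(2n)$, take the empty scheme. By~\eqref{eq:diff}, the middle term of~\eqref{eq:reduce} is $O(N\lambda^2s^2)=O(k^2/N)$, which tends to zero.

If $s\ge k/(2n)$, put $M=s^{-2\alpha}$. Take the single level $s$, with the pairs $(w_i(M),2iM\1_{(s,2s]})$ for $i=1,\dots,\ell$. We have
\[
\lambda sM\lesssim ns^{1-2\alpha}/N\lesssim\max(n,k^2)/N\le n^{-\zeta}.
\]
By Lemma~\ref{lem:interp}, the middle term of~\eqref{eq:reduce} is $O(N(\lambda s)^2(\lambda sM)^{\ell-1})=O(n^{1-\zeta(\ell-1)})$, which also tends to zero.

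In both cases, the risk at separation $c'N^{-1/D}$ is at least $1-o(1)$, uniformly in $t$. \qed

\end{document}
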